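\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\SP}{\mathbb{S}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fZ}{\mathfrak{Z}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

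\title{The ramification indices of $T(h)$-local $\EE_n$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Fix a prime $p$, at which all spectra will be localized, and a height $h\geq 1$. By a primitive $p^k$th root of unity we mean a root of the cyclotomic polynomial $\Phi_{p^k}$. Devalapurkar \cite{Dev} proved that $\pi_0$ of a nonzero $T(h)$-local $\EE_\infty$-ring contains no such element when $p^k>2$. For $n\geq 2$, let $r_{p,h,n}$ be the largest $k$ such that some nonzero $T(h)$-local $\EE_n$-ring has a primitive $p^k$th root of unity in $\pi_0$. These numbers were introduced by Devalapurkar and Levy, who proved the following.

\begin{theorem}[{\cite[Theorems A, C and D]{DL}}]\label{thm:DL}
The number $r_{p,h,2}$ is finite. If $h=1$ and $n\geq4$, or if $n$ is sufficiently large in terms of $p$ and $h$, then $r_{p,h,n}$ is $0$ for odd $p$ and $1$ for $p=2$. Moreover, the integers of a ramified extension of $\QQ_p$ do not map to $\pi_0$ of a nonzero $K(1)$-local $\EE_4$-$\KU$-algebra.
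\end{theorem}

The finiteness of $r_{p,h,2}$ and the statement for large $n$ are proved with ultraproducts, which give no explicit bounds. In the other direction, Angeltveit's calculation of the Hochschild cohomology of $\KU/p$ shows that $r_{p,1,2}\geq1$; see \cite[Theorem 5.17]{Ang} and \cite[Example 1.3]{DL}. Devalapurkar and Levy pose the problem of computing the numbers $r_{p,h,n}$. We compute all of them, and find that they do not depend on the height.

\begin{customthm}{A}\label{thm:A}
For all $p$ and all $h\geq1$ we have $r_{p,h,2}=1$. For $n\geq3$, the number $r_{p,h,n}$ is $0$ if $p$ is odd and $1$ if $p=2$.
\end{customthm}

More generally, we determine exactly which extensions of $\QQ_p$ occur.

\begin{customthm}{B}\label{thm:B}
Let $h\geq1$ and $2\leq n\leq\infty$, and let $K$ be a finite extension of $\QQ_p$ with ramification index $e$. There is a nonzero $T(h)$-local $\EE_n$-ring $R$ with a ring map $\cO_K\to\pi_0R$ if and only if either $e=1$, or $n=2$ and $e\leq p-1$.
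\end{customthm}

The case $n=3$, $h=1$ settles the question about $\EE_3$-$\KU$-algebras raised in \cite[Remark 4.3]{DL}. Both theorems follow from an obstruction and a matching construction. The obstruction involves only one element of $\pi_0$.

\begin{customthm}{C}\label{thm:C}
Let $R$ be an $\EE_n$-ring and $x\in\pi_0R$. Suppose that $n=2$ and $x^p$ divides $p$, or that $n=3$ and $x^2$ divides $p$. Then $x$ is a unit in $K(h)_*R$ for every $h\geq1$.
\end{customthm}

The construction gives a single ring which works at all heights.

\begin{customthm}{D}\label{thm:D}
For $1\leq e\leq p-1$, there is a connective $\EE_2$-$\MU$-algebra $R_e$ such that $p$ has an $e$th root in $\pi_0R_e$, and such that $\Fp\otimes_{\MU}R_e$ is nonzero with homotopy in even degrees. In particular, $K(h)_*R_e\neq0$ for every $h\geq1$.
\end{customthm}

As in \cite{DL}, the obstruction ultimately comes from the Hopkins--Mahowald theorem, and reaching that theorem requires making an element central. In \cite{DL} this is done for elements with a compatible system of $p$-power roots. Here we show that one $p$th root suffices after tensoring a universal example with $\Fp$. We then return to Morava $K$-theory using Milnor operations and a vanishing line. The conclusion is purely chromatic: unlike \cite[Theorem B]{DL}, it does not provide an $\EE_2$-map from a discrete ring.

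\begin{remark}
The bound $p-1$ was found by Angeltveit \cite{Ang} for the particular $\EE_2$-rings which arise as Hochschild cohomology of $\KU/p$. For $\EE_3$-rings at odd primes, Theorem \ref{thm:C} under the stronger hypothesis $x^3\mid p$ follows from the Hopkins--Mahowald theorem and Burklund's $\EE_2$-structure on $R/x^3$ \cite[Theorem 1.4]{Bur}. The vanishing of Browder brackets with a $p$th power, which is our starting point in Lemma \ref{lem:central}, has been used to stabilize configuration spaces of closed manifolds \cite{KM2,Him}. Proposition \ref{prop:nil} is modeled on the proof of the nilpotence theorem \cite{DHS}. Lemma \ref{lem:lift} is an evenness argument of the kind used by Hahn and Wilson \cite{HW}.
\end{remark}

\section{Free algebras and centers}

This section collects the standard facts we use. Homology has $\Fp$-coefficients. For an $\EE_\infty$-ring $\Lambda$, we write $\Lambda\{x,\dots\}_n$ for a free $\EE_n$-$\Lambda$-algebra, and omit the subscript when $n=2$. Generators have degree $0$ unless otherwise stated, except that $z$ always has degree $1$. We write $B\sslash b$ for the $\EE_2$-$\Lambda$-algebra obtained from $B$ by attaching a cell along $b$, and $B/b$ for the cofiber of modules. The Hopkins--Mahowald theorem says that $\SP\sslash p\simeq\Fp$ \cite[Theorem 5.1]{ACB}. Left modules over an $\EE_2$-algebra form a monoidal category, and base change along $\EE_2$-maps is monoidal.

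Auxiliary gradings are called \emph{weights}. Attaching cells one weight at a time gives the following.

\begin{lemma}\label{lem:cells}
Let $C$ be an $\NN$-graded $\Lambda$-algebra with $C_0=\Lambda$, and let $M$ be an $\NN$-graded $C$-module. Then $M$ has an exhaustive filtration with quotients $C\otimes_\Lambda(\Lambda\otimes_CM)_w$, for $w\geq0$. In particular, $\Lambda\otimes_C-$ detects equivalences of $\NN$-graded modules. \qed
\end{lemma}

We often combine this with the equivalence $\Lambda\otimes_{\Lambda\{y\}_n}\Lambda\simeq\Lambda\{z\}_{n-1}$, where $z$ is the suspension of $y$ \cite[Section 5.2.2]{HA}.

The next facts are due to F.~Cohen \cite[Chapter III]{CLM}.
\begin{enumerate}
\item[(C1)] The homotopy of an $\EE_n$-$\Fp$-algebra has a bracket of degree $n-1$, which is a derivation in each variable. It has a top operation $\xi$ from degree $d$ to degree $pd+(n-1)(p-1)$, where $d+n-1$ must be even if $p$ is odd. Homology suspension commutes with $\xi$ up to sign. For $n=3$, the classes of even degree form a restricted Lie algebra with restriction $\xi$. For $p=2$ we have $[a,a]=0$.
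\item[(C2)] The homotopy of a free $\EE_2$-$\Fp$-algebra is generated as a ring by the iterated brackets of the generators, and by the classes obtained from these by unary operations that multiply weights by $p$.
\item[(C3)] In $H_*\SP\{z\}=H_*(\Omega^2S^3)$ put $z_i=\xi^iz$ for $i\geq0$, and $w_i=\beta z_i$ for $i\geq1$. Their degrees are $2p^i-1$ and $2p^i-2$. This ring is free over the polynomial ring $\Fp[w_1,w_2,\dots]$ on the squarefree monomials in the $z_i$. (For $p=2$, $w_i=z_{i-1}^2$.)
\item[(C4)] If $x$ has weight $1$, there is a map $\SP\{z\}\to\SP\{x\}$, with $z$ of weight $2$, which gives $H_*\SP\{x\}=\Fp[x]\otimes H_*\SP\{z\}$.
\item[(C5)] If $p$ is odd, then $H_*\SP\{x\}_3=\Fp[x]\otimes V$, where the weight $w$ part of $V$ lies in degrees $\geq w$.
\end{enumerate}
For (C5), note that $V$ is generated by nonempty strings of Dyer--Lashof operations and Bocksteins applied to $x$. The first operation gives degree at least $2p-3\geq p$, and each later one multiplies the degree by at least $p$. This is the stable range of \cite{KM1}.

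The Milnor operations on $H_*(\Omega^2S^3)$ satisfy
\begin{equation}\label{eq:milnor}
Q_hz_{i+h}=\pm w_i^{p^h}\qquad(i\geq1);
\end{equation}
see \cite{Yam}. Connective Morava $K$-theory $k(h)$ is an $\EE_1$-ring with $k(h)/v_h\simeq\Fp$. The connecting map $\partial\colon H_*X\to k(h)_{*-2p^h+1}X$ takes values in the kernel of $v_h$, and its reduction to $H_*X$ is $Q_h$ up to a unit.

Finally, we recall centers from \cite[Sections 5.3 and 7.3.5]{HA} and \cite{Fra}. For a map $\phi\colon G\to B$ of $\EE_2$-algebras, the centralizer is $\fZ(\phi)=\Hom_U(G,B)$, where $U=\int_{S^1\times\RR}G$. There is a fiber sequence, natural in $G$,
\begin{equation}\label{eq:center}
\Sigma^{-2}\Der(G,B)\longrightarrow\fZ(\phi)\longrightarrow B\xrightarrow{\ \ad\ }\Sigma^{-1}\Der(G,B).
\end{equation}
The $\EE_2$-derivations $\Der(-,B)$ take colimits of algebras over $B$ to limits. If $G$ is free, then $\ad$ is given by the bracket with the generators. For graded algebras we use graded $\Hom$ objects.

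The center $\fZ(B)=\fZ(\mathrm{id}_B)$ is an $\EE_3$-algebra acting on $B$. A class in $\pi_0\fZ(B)$ therefore gives an action of $C=\Lambda\{y\}_3$. Then $B\otimes_C\Lambda$ is an $\EE_2$-algebra under $B$ in which the image of $y$ is zero. Its underlying $B$-module is the base change of $\Lambda$ along $C\to B$.

\section{The obstruction for $\EE_2$-rings}

In this section we prove Theorem \ref{thm:C} for $n=2$. Put $P=\SP\{x\}$, augmented by $x\mapsto0$. A class $x$ in an $\EE_2$-ring $R$ gives a map $P\to R$, and the theorem is the conjunction of the following two statements.

\begin{prop}\label{prop:unit}
If $x^p$ divides $p$ in $\pi_0R$, then the unit vanishes in $K(h)_0(R\otimes_P\SP)$ for every $h\geq1$.
\end{prop}

\begin{prop}\label{prop:nil}
Let $R$ be an $\EE_2$-ring, $x\in\pi_0R$ and $h\geq1$. If the unit vanishes in $K(h)_0(R\otimes_P\SP)$, then $x$ is a unit in $K(h)_*R$.
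\end{prop}

We start with Proposition \ref{prop:unit}. After tensoring with $\Fp$, the universal relation $x^pu=p$ becomes $x^pu=0$. It is convenient to deform this relation by a parameter. Let $\Lambda=\Fp[\tau]$, with $\tau$ in degree $0$, and put
\[
B=\Lambda\{x,u\}\sslash\tau x^pu.
\]
Give $x$, $u$ and $\tau$ the weights $(1,0,0)$, $(0,1,0)$ and $(-p,-1,1)$. The attached cell then has weight $(0,0,1)$, and $B/\tau\simeq\Fp\{x,u,z\}$.

\begin{lemma}\label{lem:central}
The class $x^p$ lifts to a class of weight $(p,0,0)$ in $\pi_0\fZ(B)$.
\end{lemma}

\begin{proof}
All choices below are homogeneous. Consider a map $G\to G'$ of $\EE_2$-algebras, where $G'$ has a chosen element $x$. Let $\cN(G)$ be the space of nullhomotopies of $\ad(x^p)$ in $\Sigma^{-1}\Der(G,G')$. The functor $\cN$ takes pushouts to pullbacks. If $G$ is free on one generator with image $g$, we write $\cN(g)$ for $\cN(G)$. This is the space of nullhomotopies of $[x^p,g]$, and its components form a torsor under $\pi_2G'$. By \eqref{eq:center}, we must show that $\cN(B)$ is nonempty when $G'=B$.

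In $\Fp\{x,t\}$ we have $[x^p,t]=px^{p-1}[x,t]=0$. Choose a nullhomotopy of weight $1$ in $t$. The part of $\Fp\{x,t\}$ of weight $1$ in $t$ acts on $G'$ by linear operators. We thus obtain a nullhomotopy $H$ of the linear operator $[x^p,-]$, natural in $(G',x)$, and hence points $H(g)\in\cN(g)$.

The nullhomotopy $H$ need not respect products. The point $(H(s),H(t))$ of $\cN(\Fp\{s,t\})$ restricts to $H(st)+\Delta(s,t)$ in $\pi_0\cN(st)$, for a universal class
\[
\Delta(s,t)\in\pi_2\Fp\{x,s,t\}
\]
of weights $p,1,1$ in $x,s,t$. By (C2), $\Delta$ is a linear combination of products of iterated brackets and classes from $\Fp\{x\}$. We need two observations.

(i) \emph{The class $\Delta(x^p,u)$ equals $x^pc$ for some $c\in\pi_2\Fp\{x,u\}$.} In each monomial of $\Delta$, either $s$ is a factor or $s$ occurs inside a bracket. After substituting $s=x^p$, monomials of the first kind are divisible by $x^p$, and those of the second kind vanish.

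(ii) \emph{The point $H(x)\in\cN(\Fp\{x\})$ restricts to $H(x^p)$ in $\pi_0\cN(x^p)$.} The difference lies in $\pi_2\Fp\{x\}$. For odd $p$ this group is zero by (C3) and (C4). For $p=2$ the difference is $\Delta(x,x)$. Since $[x,x]=0$, a monomial with $s$ or $t$ inside a bracket vanishes after substituting $s=t=x$. Any other monomial is $st$ times a class of degree $2$ and weight $2$ in $\Fp\{x\}$, and such a class is zero.

By (i) and (ii), the point $(H(x),H(u))$ of $\cN(\Fp\{x,u\})$ restricts to $H(x^pu)+x^pc$. Changing the second coordinate by $-c$ amounts to adding the derivation with $x\mapsto0$ and $u\mapsto-c$. This derivation sends $x^pu$ to $-x^pc$. Hence $(H(x),H(u)-c)$ restricts to $H(x^pu)$. After extending scalars to $\Lambda$, it restricts to $H(\tau x^pu)$ in $\pi_0\cN(\tau x^pu)$.

Now take $G'=B$. The pushout defining $B$ gives
\[
\cN(B)\simeq\cN(\Lambda\{x,u\})\times_{\cN(\tau x^pu)}\ast .
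\]
The second map picks out the nullhomotopy of $[x^p,\tau x^pu]$ induced by the defining nullhomotopy of $\tau x^pu$. Since $H$ is a nullhomotopy of linear operators, this point lies in the component of $H(\tau x^pu)$. So the pullback is nonempty.
\end{proof}

Put $\bar P=\Fp\{x\}$ and $\bar A=\Fp\{x,u\}\sslash x^pu$. Pushing out along the augmentation of $\Fp\{x,u\}$ gives a map $\bar A\to\Fp\{z\}$, which factors through $\bar A\otimes_{\bar P}\Fp$.

\begin{lemma}\label{lem:surj}
The map $\bar A\otimes_{\bar P}\Fp\to\Fp\{z\}$ is surjective on homotopy groups.
\end{lemma}

\begin{proof}
Let $C=\Fp\{y\}_3$ act on $B$ through the class of Lemma \ref{lem:central}, with $y$ of weight $(p,0,0)$. Then $B'=B\otimes_C\Fp$ is an $\EE_2$-$\Lambda$-algebra under $B$ in which $x^p=0$.

The cell filtration of $B$ has associated graded $\Lambda\{x,u,z\}$. It follows that $\bar P\to B$ is an equivalence in weights $(*,0,0)$. Hence the $\EE_2$-map $C\to B$ factors through $\bar P$. The map $C\to\bar P$ is graded, so it respects the augmentations. We obtain maps of $B$-modules
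\begin{equation}\label{eq:chain}
B\longrightarrow B'\longrightarrow B\otimes_{\bar P}\Fp\longrightarrow\Lambda\{z\},
\end{equation}
whose composite is the $\EE_2$-map killing $x$ and $u$.

Modulo $\tau$, all four terms are $\NN^3$-graded. The augmentation ideals of $C$ and $\bar P$ have positive first weight. So, modulo $\tau$ and in weights $(0,0,*)$, all three maps in \eqref{eq:chain} are equivalences. In particular, the part of the $\EE_2$-algebra $B'/\tau$ in these weights is $\Fp\{z\}$.

The $\tau$-Bockstein of $z\in\pi_1(B'/\tau)$ is $\pm x^pu$, which is zero in $\pi_0B'$. Thus $z$ lifts to $\pi_1B'$. A lift defines an $\EE_2$-map $\Fp\{z\}\to B'$, which is a section of $B'\to B'/\tau$ in weights $(0,0,*)$. The map $\Lambda\{z\}\to\Lambda\{z\}/\tau$ is an equivalence in these weights. Therefore the image of $\pi_*B'$ in $\pi_*\Lambda\{z\}$ contains $\pi_*\Fp\{z\}$, and so does the image of $\pi_*(B\otimes_{\bar P}\Fp)$. Setting $\tau=1$ proves the lemma.
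\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:unit}]
It suffices to treat the universal example
\[
A=\SP\{x,u\}\sslash(x^pu-p).
\]
This is $\Z$-graded, with $x$ of weight $1$ and $u$ of weight $-p$. Killing $x$ and $u$ gives a map $A\to\SP\sslash p\simeq\Fp$, and hence a graded map $M=A\otimes_P\SP\to\Fp$. Tensoring the latter with $\Fp$ gives the map of Lemma \ref{lem:surj}. The target has weight $0$, so the weight $0$ summand $M_0$ maps onto the dual Steenrod algebra in homology.

The spectrum $M$ is connective and $\pi_0M=\Fp[u]$. Hence $k(h)_0M_0=H_0M_0=\Fp$ is generated by the unit, and it maps isomorphically to $H_0(\Fp)$. The dual Steenrod algebra contains a class of degree $2p^h-1$ on which $Q_h$ is nonzero. If $\theta\in H_*M_0$ lifts that class, then $\partial\theta$ generates $k(h)_0M_0$. So $v_h$ annihilates the unit.
\end{proof}

We turn to the second proposition.

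\begin{proof}[Proof of Proposition \ref{prop:nil}]
Grade $P$ with $x$ of weight $1$. Call the weight minus the degree of a class, or of a cell, its \emph{defect}.

We have $\SP\otimes_P\SP\simeq\SP\{z\}_1$. By Lemma \ref{lem:cells}, the $P$-module $\SP$ has one cell of weight $j$ and dimension $j$ for each $j\geq0$. Let $T_\ell$ be the submodule built from the cells with $j\leq\ell$. By hypothesis, the unit vanishes in $K(h)_0(R\otimes_PT_\ell)$ for some $\ell\geq1$. Let $f\colon J\to P$ be the fiber of $P\to T_\ell$. Then the unit of $K(h)_0R$ lifts along $f$ to $K(h)_0(R\otimes_PJ)$. The functor $K(h)\otimes R\otimes_P-$ is lax monoidal, so the unit lifts along every tensor power
\[
f^{\otimes q}\colon J^{\otimes_Pq}\to P.
\]
The cells of $J$ have defect $1$ and weight at most $\ell$. Those of $J^{\otimes_Pq}$ therefore have defect $q$ and weight at most $\ell q$.

We claim that for large $q$ the composite
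\begin{equation}\label{eq:null}
J^{\otimes_Pq}\to P\to K(h)\otimes P/x
\end{equation}
is null. Granting this, apply $K(h)\otimes R\otimes_P-$ and multiply the two copies of $K(h)$. We find that the unit vanishes in $K(h)_0(R/x)$. Thus the central element $x$ of $K(h)_*R$ is invertible.

To prove the claim, choose $m\geq1$ with $p^{m+1}>\ell$. For $1\leq i\leq m$, put $c_i=\partial z_{i+h}\in k(h)_*P$. By \eqref{eq:milnor}, this class reduces to a unit multiple of $w_i^{p^h}$. It vanishes in $K(h)_*P$, because $v_hc_i=0$. Let $Y_i$ be the cofiber of the corresponding self-map of the left $k(h)\otimes P$-module $k(h)\otimes P$, and put
\[
Y=P/x\otimes_PY_1\otimes_P\cdots\otimes_PY_m.
\]
Each map $k(h)\otimes P\to K(h)\otimes P$ extends over $Y_i$. Multiplying these extensions factors $P\to K(h)\otimes P/x$ through $Y$.

Now $Y$ is a connective module over $k(h)^{\otimes m}$. Its connectivity in each weight is unchanged by base change along $k(h)^{\otimes m}\to\Fp$. That base change is the Koszul complex on the sequence $x,w_1^{p^h},\dots,w_m^{p^h}$ in $H_*P$. The sequence is regular by (C3) and (C4), so the homotopy of the base change is
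\[
H_*P/(x,w_1^{p^h},\dots,w_m^{p^h}).
\]
The classes $z_i$ and $w_i$ have weight $2p^i$ and defects $1$ and $2$. In a basis monomial of weight $w$, the factors with $i\leq m$ contribute at most $c=m+1+2mp^h$ to the defect. The other factors contribute at most $w/p^{m+1}$. Hence the homotopy of $Y$ in weight $w$ vanishes in defect greater than $c+w/p^{m+1}$.

For large $q$ we have $q>c+\ell q/p^{m+1}$. Then every map $J^{\otimes_Pq}\to Y$ is null, and so is \eqref{eq:null}.
\end{proof}

\section{The obstruction for $\EE_3$-rings}

We now prove Theorem \ref{thm:C} for $n=3$. For $p=2$ this follows from the previous section, so let $p$ be odd. Given an $\EE_3$-ring $R$ and $x\in\pi_0R$, map $C=\SP\{y\}_3$ to $R$ by $y\mapsto x^2$.

\begin{prop}\label{prop:E3}
For odd $p$, the map of $R$-modules $R\to R/x^2$ factors through the $\EE_2$-ring $R\otimes_C\SP$.
\end{prop}

\begin{proof}
By base change we may assume that $R=\SP\{x\}_3$, graded with $x$ of weight $1$ and $y$ of weight $2$. The part of $\SP\otimes_C\SP\simeq\SP\{z\}$ in weight $2m>0$ is the Thom spectrum of a rank $m$ bundle over the space of unordered configurations of $m$ points in $\RR^2$. It has cells of dimension at most $2m-1$.

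By Lemma \ref{lem:cells}, the module $R\otimes_C\SP$ is therefore obtained from $R/x^2$ by attaching cells of weight $2m$ and dimension at most $2m-1$, for $m\geq2$. The obstructions to extending the identity of $R/x^2$ over these cells lie in the groups $\pi_j(R/x^2)_{2m}$ with $j\leq2m-2$. By (C5), the homology of $(R/x^2)_{2m}$ is $V_{2m}\oplus xV_{2m-1}$, which lies in degrees $\geq2m-1$. This spectrum is $p$-local, connective and of finite type, so the obstruction groups vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C} for $n=3$]
If $x^2$ divides $p$, then $p=0$ in $\pi_0(R\otimes_C\SP)$. By the Hopkins--Mahowald theorem this ring receives a map from $\Fp$, so it is $K(h)$-acyclic. By Proposition \ref{prop:E3}, the unit vanishes in $K(h)_0(R/x^2)$. Hence $x$ is a unit in $K(h)_*R$.
\end{proof}

\section{Roots of $p$ at all heights}

In this section we prove Theorem \ref{thm:D}, and then deduce Theorems \ref{thm:A} and \ref{thm:B}. Fix $1\leq e\leq p-1$. We will kill $x_0^e-p$ in a polynomial algebra, after lifting it to the center in a nonstandard way. The lift is chosen so that its iterated top operations form a regular sequence. The following criterion explains why this is useful.

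\begin{prop}\label{prop:even}
Let $Q$ be an $\NN$-graded $\EE_2$-$\Fp$-algebra with $Q_0=\Fp$ and with homotopy in even degrees. Let $C=\Fp\{y\}_3$, with $y$ of positive weight, and let $C\to Q$ be a graded $\EE_2$-map. Suppose that the images $b_i$ of the classes $\xi^iy$, for $i\geq0$, form a regular sequence in $\pi_*Q$. Then $Q\otimes_C\Fp$ is nonzero and has homotopy in even degrees.
\end{prop}

\begin{proof}
The object $E=Q\otimes_C\Fp$ is an algebra in $Q$-modules, and $\Fp\otimes_QE\simeq\Fp\otimes_C\Fp\simeq\Fp\{z\}$ as algebras. If $c\in\pi_*C$ has positive weight, the augmentation extends to a map $C/c\to\Fp$. Base change gives a unital map $Q/c\to E$. After applying $\Fp\otimes_Q-$, this map sends the top cell to the homology suspension of $c$.

The classes $\xi^iy$ and $\beta\xi^iy$ suspend to $\pm z_i$ and $\pm w_i$. The class $\beta\xi^iy$ has odd degree, so it vanishes in $\pi_*Q$. The corresponding top cell therefore splits off, and $w_i$ lifts to a class $\tilde w_i\in\pi_*E$. Using the multiplication of $E$ we obtain a map
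\[
\bigl(Q/b_0\otimes_QQ/b_1\otimes_Q\cdots\bigr)\otimes_Q\bigoplus_I Q\cdot\tilde w^I\longrightarrow E,
\]
where the sum runs over the monomials in the $\tilde w_i$. By (C3), this becomes an equivalence after applying $\Fp\otimes_Q-$. It is thus an equivalence by Lemma \ref{lem:cells}. The homotopy of its source is a nonzero sum of even shifts of $\pi_*Q/(b_0,b_1,\dots)$.
\end{proof}

Here is the regular sequence we will use.

\begin{lemma}\label{lem:regular}
Let $D$ be the derivation of $\Fp[x_0,x_1,\dots]$ with $Dx_j=x_{j+1}$. The elements $D^{p^i-1}(x_0^e)$, for $i\geq0$, form a regular sequence.
\end{lemma}

\begin{proof}
For $i\geq1$ we have
\[
D^{p^i-1}(x_0^e)=\sum_{j_1+\dots+j_e=p^i-1}\binom{p^i-1}{j_1,\dots,j_e}x_{j_1}\cdots x_{j_e}.
\]
Consider the term with
\[
j_1=(p-e)p^{i-1}+(p^{i-1}-1),\qquad j_2=\dots=j_e=p^{i-1}.
\]
These numbers add without carries in base $p$, so the multinomial coefficient is prime to $p$. The number of their rearrangements divides $e!$, so it too is prime to $p$. Since $e\leq p-1$, we have $j_1\geq p^{i-1}$. Thus $D^{p^i-1}(x_0^e)$ contains a monomial involving only variables $x_j$ with $p^{i-1}\leq j<p^i$.

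Use the graded reverse lexicographic order in which $x_0<x_1<\cdots$. The leading monomial of $D^{p^i-1}(x_0^e)$ then also involves only these variables. For $i=0$ the leading monomial is $x_0^e$. The leading monomials are therefore pairwise coprime, and the sequence is regular by \cite[Proposition 15.15]{Eis}.
\end{proof}

From now on let $P=\MU[x_0,x_1,\dots]$ be the $\EE_\infty$-$\MU$-algebra of the free commutative monoid on the $x_j$. Give $x_j$ weight $(1,j)$ and, for the moment, degree $0$. Put $\bar P=\Fp\otimes_{\MU}P$. Let $Z$ and $\bar Z$ be the graded centers of $P$ and $\bar P$, viewed as $\EE_2$-algebras over $\MU$ and $\Fp$ respectively. Since $P$ and $\bar P$ are commutative, there are $\EE_3$-maps $P\to Z$ and $\bar P\to\bar Z$ which split the forgetful maps.

\begin{lemma}\label{lem:lift}
We have $\pi_i\bar Z=0$ for $i>0$, and $\pi_0\bar Z=\bar P$. There is a class $D\in\pi_{-2}\bar Z$ of weight $(0,1)$ such that $[D,x_j]=x_{j+1}$ for all $j$. This class lifts to $\pi_{-2}Z$.
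\end{lemma}

\begin{proof}
The sequence \eqref{eq:center} splits to give $\bar Z\simeq\bar P\oplus\Sigma^{-2}\Der(\bar P,\bar P)$. Since $\bar P$ is discrete, $\Der(\bar P,\bar P)$ has no homotopy in positive degrees, and its $\pi_0$ consists of ordinary derivations. This proves the first assertion and identifies $\pi_{-2}\bar Z$ with the ordinary derivations.

Let $\delta\in\pi_{-2}\bar Z$ and $g\in\bar P$. We check that $[\delta,g]=\pm\delta(g)$, which may be done after mapping to $\bar P$. The $\EE_3$-bracket is parametrized by the $2$-sphere of configurations of two points in $\RR^3$, whose equator parametrizes the $\EE_2$-bracket. View $\bar Z$ as an associative algebra in $\EE_2$-algebras, acting on $\bar P$. The two hemispheres then give the two nullhomotopies of the $\EE_2$-bracket in $\bar P$ that come from the centrality of $\delta$ and of $g$. The second is linear in the image of $\delta$ in $\bar P$, which is zero, so it is trivial. The first is $\delta(g)$, by the description of $\ad$ in \eqref{eq:center} for the free algebra on $g$. So we may take $D$ to be the derivation of Lemma \ref{lem:regular}, up to sign.

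It remains to lift $D$. The enveloping algebra $U$ of $P$ is the tensor $S^1\otimes P$ in $\EE_\infty$-$\MU$-algebras. Thus $\MU\otimes_UP$ is the twofold bar construction of $P$. Its base change to $\Z_{(p)}$ has homotopy the divided power algebra on the double suspensions of the $x_j$. Being connective, it is therefore a sum of even shifts of $\MU$. By Lemma \ref{lem:cells}, $P$ is built from $U$-cells of even dimension. Consequently, $\Hom_U(P,X)$ has even homotopy whenever $X$ does. This applies to the fiber of $P\to\bar P$. Hence
\[
Z=\Hom_U(P,P)\longrightarrow\Hom_U(P,\bar P)=\bar Z
\]
is surjective on even homotopy groups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
There is an $\EE_\infty$-map $\Z\to\mathrm{Pic}(\MU)$ sending $1$ to $\Sigma^2\MU$. So suspending the part of weight $(a,b)$ by $2b$ is a symmetric monoidal autoequivalence of bigraded $\MU$-modules. Apply it to $P$, $Z$, $\bar P$ and $\bar Z$, keeping the same names. Now $x_j$ has degree $2j$ and $D$ has degree $0$.

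Forget the weights, and let $C=\MU\{y\}_3$ act on $P$ through the class
\[
y\longmapsto x_0^e-p+D\in\pi_0Z.
\]
Define $R_e=P\otimes_C\MU$. This is a connective $\EE_2$-$\MU$-algebra. The image of $D$ in $P$ is zero, since $P$ vanishes in weight $(0,1)$. Therefore $x_0^e=p$ in $\pi_0R_e$.

We have $\Fp\otimes_{\MU}R_e\simeq\bar P\otimes_{\Fp\{y\}_3}\Fp$, where $y$ maps to $x_0^e+D\in\pi_0\bar Z$. Replace the weight $(a,b)$ by the single weight $a+eb$. Then $x_0^e+D$ is homogeneous of weight $e$, and every $x_j$ has positive weight. To apply Proposition \ref{prop:even}, we must compute the image of $\xi^i(x_0^e+D)$ in $\pi_*\bar P$.

Say that a class of degree $d$ and weight $(a,b)$ in $\pi_*\bar Z$ has \emph{excess} $d-2b$. By Lemma \ref{lem:lift}, classes of positive excess vanish, and those of excess $0$ form $\pi_*\bar P$. Classes of negative excess map to zero in $\pi_*\bar P$. The operation $\xi$ takes excess $\epsilon$ to excess $p\epsilon+2p-2$, and the bracket adds $2$ to the sum of the excesses. It follows that $\xi$ and the bracket vanish on $\pi_*\bar P$. It also follows that $D_i=\xi^iD$ has excess $-2$, so $\ad(D_i)$ preserves $\pi_*\bar P$.

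By (C1), $\ad(D_i)$ acts on $\pi_*\bar P$ as $\pm D^{p^i}$. For homogeneous $g\in\pi_*\bar P$, every iterated bracket of $D_i$ and $g$ that contains $g$ twice is zero. Jacobson's formula in a restricted Lie algebra thus reduces to
\[
\xi(D_i+g)=D_{i+1}\pm\ad(D_i)^{p-1}(g).
\]
By induction,
\[
\xi^i(x_0^e+D)=D_i\pm D^{p^i-1}(x_0^e).
\]
The image of this class in $\pi_*\bar P$ is $\pm D^{p^i-1}(x_0^e)$. By Lemma \ref{lem:regular} and Proposition \ref{prop:even}, the spectrum $\Fp\otimes_{\MU}R_e$ is nonzero and has even homotopy.

Finally, regard $k(h)$ as a quotient $\MU$-module. Its Postnikov tower shows that $k(h)\otimes_{\MU}R_e$ is nonzero and has even homotopy. The cofiber of $v_h$ on it is $\Fp\otimes_{\MU}R_e$, which is also even, so $v_h$ acts injectively. Hence $K(h)\otimes_{\MU}R_e\neq0$. This spectrum is a colimit of the spectra $K(h)\otimes\MU^{\otimes j}\otimes R_e$, so $K(h)\otimes R_e\neq0$.
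\end{proof}

\begin{remark}
For $e=p$, the elements $D^{p^i-1}(x_0^e)$ vanish for all $i\geq1$, because derivations annihilate $p$th powers. So the construction stops working exactly where Theorem \ref{thm:C} begins to apply.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $R$ be a $T(h)$-local $\EE_n$-ring with a map $\cO_K\to\pi_0R$. Suppose that $e\geq p$, or that $n\geq3$ and $e\geq2$. By Theorem \ref{thm:C}, a uniformizer of $K$ is a unit in $K(h)_*R$. Then $p$ is a unit there as well, so $K(h)_*R=0$. A $K(h)$-acyclic ring spectrum is $T(h)$-acyclic by the nilpotence theorem \cite[Lemma 2.3]{LMMT}. Hence $R=0$.

For the converse, let $E$ be a Lubin--Tate theory of height $h$ over $\overline{\mathbf{F}}_p$, and put $W=W(\overline{\mathbf{F}}_p)$. If $e=1$, then $\cO_K$ maps to $W\subset\pi_0E$, and we take $R=E$. If $e\leq p-1$, then $K$ is tamely ramified, so $\cO_K$ embeds in $W[x]/(x^e-p)$. This ring maps to $\pi_0$ of the $\EE_2$-ring $R=L_{K(h)}(E\otimes R_e)$. The ring $R$ is nonzero by Theorem \ref{thm:D} and the K\"unneth formula. It is $K(h)$-local, and hence $T(h)$-local.
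\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
In $\Z_{(p)}[\zeta_{p^k}]$, the prime $p$ is a unit times $(1-\zeta_{p^k})^e$, where $e=p^{k-1}(p-1)$. We have $e\geq p$ if $k\geq2$, and $e\geq2$ if $k=1$ and $p$ is odd. The first paragraph of the preceding proof, with $1-\zeta_{p^k}$ as the uniformizer, gives the upper bounds. Theorem \ref{thm:B} for $K=\QQ_p(\zeta_p)$ gives $r_{p,h,2}\geq1$. For $p=2$, the element $-1$ shows that $r_{2,h,n}\geq1$ for every $n$.
\end{proof}

\end{document}
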